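\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\kk}{\mathbf k}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathrm B}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\one}{\mathbf 1}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\Ad}{\mathrm{Ad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\title[Associators and harmonic coproducts]{A short proof of the compatibility of associators\\ with the harmonic coproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enriquez and Furusho proved that every Drinfeld associator carries the Betti harmonic coproducts, of the algebra and of the module, to the de Rham ones twisted by a ratio of $\Gamma$-functions. We give an elementary proof of both statements over any commutative $\mathbb Q$-algebra. It has two steps: (a) in an explicit representation by $3\times3$ matrices, one coefficient of the pentagon equation is the regularized harmonic relation; (b) by the hexagon equation, the generating series of the Betti generators is a product of three series whose de Rham coproducts are then known.
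\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

\subsection{The context}

\subsubsection{Associator and double shuffle relations}

The generating series of multiple zeta values satisfies Drinfeld's associator relations \cite{Dr}. It also satisfies the regularized double shuffle relations, which Racinet \cite{R} expressed by means of the harmonic coproduct. Deligne and Terasoma \cite{DT} proposed to derive the second family from the first through multiplicative convolution. The implication was proved by Furusho \cite{F1}, using the bar construction of the moduli space $\mathfrak M_{0,5}$ and two-variable polylogarithms; see \cite{AHNRS} for a recent study of these formal polylogarithms. A second proof passes through the confluence relations \cite{HS,F2}. Markarian has given a proof by convolution of perverse sheaves \cite{M1}, followed by a Hodge-theoretic interpretation \cite{M2}.

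\subsubsection{The Betti harmonic coproducts}

In \cite{EF1}, Enriquez and Furusho defined explicit `Betti' harmonic coproducts on a subalgebra and on a quotient module of the group algebra of the free group $F_2$. Their main results, Theorems 10.9 and 11.13, say that any associator transports these to the `de Rham' coproducts of Racinet, up to a twist. The module statement, evaluated on the generator of the module, gives Furusho's theorem \cite{EF2}.

The proof in \cite{EF1} realizes the de Rham coproducts through infinitesimal braids and the Betti coproducts through braid groups. It compares the two realizations by Bar-Natan's functor on parenthesized braids, and computes the transition matrices for two parenthesizations. A categorical formulation of this approach is given in \cite{EY}.

\subsection{The objective and the method}

Our objective is to prove both theorems of \cite{EF1} directly from the equations defining an associator $\Phi$. Let $F$ be obtained from $\Phi$ by deleting the words which end in $e_0$. The proof consists of two identities:
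\[
B_\Phi\,\Delta(F)=F\otimes F,
\qquad
\sum_{n\geq0}\frac{\comp(Y_n^+)}{(e^{\mu s}-1)^{n}}=\tau(F)\,S(1/s)\,\tau(G)^{-1}.
\]
The first is the regularized harmonic relation, which we read off from the pentagon. In the second, which comes from the hexagon, the $Y_n^+$ are Betti generators, $S$ is a group-like series, and $\tau(F)$, $\tau(G)$ are simple transforms of $F$ which still satisfy the first identity. The right-hand side is therefore group-like for $\Ad(B_\Phi)\circ\Delta$, and both theorems follow.

No braid group, parenthesized category, transition matrix, bar construction or sheaf is needed. We use neither Furusho's theorem, nor Racinet's torsor theorem, nor the known properties of the $\Gamma$-function of an associator. From \cite{EF1} we take only the definitions of the objects in the statements.

\subsection{Sources of the ideas}

The representation of \S\ref{ss:rep} was obtained by putting in matrix form the differential equations of the two-variable polylogarithms used in \cite{F1}. The description of $\Delta$ as a matrix coefficient (Lemma \ref{lem:coef}) is a rank two version of that of \cite{DT} and \cite[\S\S5--6]{EF1}. The formula of Lemma \ref{lem:gamma} is known (see \cite{E}), and the idea of deducing it from the harmonic relation is due to \cite{F1}.

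The second identity is modelled on the theory of multitangent functions of Ecalle and Bouillot, namely on their trifactorization and their reduction to monotangents \cite{Bo}; see also Hirose's formula relating them to symmetric multiple zeta values \cite{H}. These analytic results concern actual multiple zeta values. Our argument applies to any associator and is an instance of Fox's calculus \cite{Fox}. The closed form of the Betti generating series appears in \cite[\S2.4]{EF1}. Conjugacy conditions similar to \eqref{eq:conj} below are related to the double shuffle relations in \cite{EF3,KM}, in connection with the Kashiwara--Vergne problem.

\subsection{The contents of the paper}

The objects entering the statements are defined in \S\ref{s:frame}, and the first identity is proved in \S\ref{s:pent}. The second identity and the algebra statement (Theorem \ref{thm:alg}) occupy \S\ref{s:alg}. The module statement (Theorem \ref{thm:mod}) is deduced in \S\ref{s:mod}.

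\subsubsection{Conventions}

We fix a commutative $\mathbb Q$-algebra $\kk$. Tensor products of complete objects are completed, and morphisms between them are continuous. A series is group-like for a coproduct $D$ if its constant term is $1$ and $D(g)=g\otimes g$. We write $\Ad(u)(a)=uau^{-1}$.

\section{The de Rham and Betti frameworks}\label{s:frame}

This section fixes notation for the de Rham objects (\S\ref{ss:dr}), the Betti objects (\S\ref{ss:betti}) and associators (\S\ref{ss:ass}).

\subsection{The de Rham coproducts $\Delta$ and $\Delta^{\M}$}\label{ss:dr}

Set
\[
\V:=\kk\langle\langle e_0,e_1\rangle\rangle,\qquad
\W:=\kk\oplus\V e_1,\qquad \M:=\V/\V e_0,\qquad e_\infty:=-e_0-e_1,
\]
and let $1_\DR\in\M$ be the class of $1$. Since $\V=\W\oplus\V e_0$, the map $w\mapsto w1_\DR$ is a bijection $\W\to\M$. In $\V^{\otimes2}$, we write $e_i$ for $e_i\otimes1$ and $f_i$ for $1\otimes e_i$, so that each $e_i$ commutes with each $f_j$. We put $\one:=1_\DR\otimes1_\DR$; then $e_0\one=f_0\one=0$.

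The algebra $\W$ is topologically free on the elements $y_n:=-e_0^{n-1}e_1$, $n\geq1$. Put $y_0:=1$. The harmonic coproducts are the algebra morphism $\Delta:\W\to\W^{\otimes2}$ and the linear map $\Delta^\M:\M\to\M^{\otimes2}$ given by
\[
\Delta(y_n)=\sum_{i+j=n}y_i\otimes y_j,\qquad
\Delta^\M(w1_\DR)=\Delta(w)\one\quad(w\in\W).
\]
In particular $\Delta(e_1)=e_1+f_1$. In \cite{EF1}, these objects are called $\hat\V^\DR$, $\hat\W^\DR$, $\hat\M^\DR$, $\hat\Delta^{\W,\DR}$ and $\hat\Delta^{\M,\DR}$.

\subsection{The Betti coproducts $\Delta^{\W,\B}$ and $\Delta^{\M,\B}$}\label{ss:betti}

Let $\V^\B$ be the group algebra over $\kk$ of the free group on $X_0,X_1$. Set
\[
\W^\B:=\kk\oplus\V^\B(X_1-1),\qquad \M^\B:=\V^\B/\V^\B(X_0-1),
\]
and let $1_\B\in\M^\B$ be the class of $1$. The augmentation ideal is $\V^\B(X_0-1)+\V^\B(X_1-1)$, so $\M^\B=\W^\B1_\B$. Define elements of $\W^\B$ by
\[
Y_0^\pm:=1,\qquad Y_n^\pm:=(X_0^{\pm1}-1)^{n-1}X_0^{\pm1}(1-X_1^{\pm1})\quad(n\geq1).
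\]

\begin{lem}\label{lem:gen}
The elements $X_1^{\pm1}$ and $Y_n^\pm$ generate the algebra $\W^\B$.
\end{lem}

\begin{proof}
Let $A$ be the subalgebra they generate. It contains $X_0^k(X_1-1)$ for all $k\in\mathbb Z$: this element is a combination of the $Y_n^+$ if $k>0$, and of the $Y_n^-X_1$ if $k<0$. Hence $I:=\sum_kX_0^k(X_1-1)A$ is contained in $A$. One has $X_0^{\pm1}I\subset I$ and $(X_1^{\pm1}-1)I\subset(X_1-1)A\subset I$. So $I$ is a left ideal of $\V^\B$ containing $X_1-1$, and $A=\W^\B$.
\end{proof}

The Betti harmonic coproducts are the algebra morphism $\Delta^{\W,\B}:\W^\B\to(\W^\B)^{\otimes2}$ such that
\begin{equation}\label{eq:betti}
\Delta^{\W,\B}(X_1^{\pm1})=X_1^{\pm1}\otimes X_1^{\pm1},\qquad
\Delta^{\W,\B}(Y_n^\pm)=\sum_{i+j=n}Y_i^\pm\otimes Y_j^\pm,
\end{equation}
and the map $\Delta^{\M,\B}:w1_\B\mapsto\Delta^{\W,\B}(w)(1_\B\otimes1_\B)$, $w\in\W^\B$ (see also Remark \ref{rem:exist}). The powers of the augmentation ideal of $\V^\B$ induce filtrations on $\W^\B$ and $\M^\B$. Hats denote the corresponding completions of spaces and maps.

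\subsection{Associators and comparison maps}\label{ss:ass}

The Lie algebra $\mathfrak t_4$ has generators $t_{ij}=t_{ji}$ of degree $1$, for $i\neq j$ in $\{1,2,3,4\}$, and relations $[t_{ij},t_{ik}+t_{jk}]=[t_{ij},t_{kl}]=0$ for distinct $i,j,k,l$.

An \emph{associator} \cite{Dr} is a pair $(\mu,\Phi)\in\kk^\times\times\V$, where $\Phi=\Phi(e_0,e_1)$ is group-like for the coproduct $e_i\mapsto e_i+f_i$ of $\V$ and satisfies
\begin{gather}
\Phi(b,a)=\Phi(a,b)^{-1},\qquad
e^{\mu b/2}\Phi(c,b)e^{\mu c/2}\Phi(a,c)e^{\mu a/2}\Phi(b,a)=1,\label{eq:hex}\\
\begin{split}
&\Phi(t_{12},t_{23}+t_{24})\,\Phi(t_{13}+t_{23},t_{34})\\
&\qquad=\Phi(t_{23},t_{34})\,\Phi(t_{12}+t_{13},t_{24}+t_{34})\,\Phi(t_{12},t_{23}).
\end{split}\label{eq:pent}
\end{gather}
Here \eqref{eq:hex} holds in $\kk\langle\langle a,b\rangle\rangle$ with $c=-a-b$, and \eqref{eq:pent} in $(U\mathfrak t_4)^\wedge$. We fix an associator for the rest of the paper.

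Writing $(\Phi|w)$ for the coefficient in $\Phi$ of a word $w$, set
\[
\Gamma_\Phi(t):=\exp\sum_{n\geq1}\frac{(-1)^{n+1}}{n}(\Phi|e_0^{n-1}e_1)t^n,\qquad
B_\Phi:=\frac{\Gamma_\Phi(-e_1)\Gamma_\Phi(-f_1)}{\Gamma_\Phi(-e_1-f_1)}\in\W^{\otimes2}.
\]
Let $\comp:\V^\B\to\V$ be the algebra morphism given by
\[
X_0\mapsto x_0:=\Phi e^{\mu e_0}\Phi^{-1},\qquad X_1\mapsto x_1:=e^{\mu e_1}.
\]
It induces by continuity the comparison maps
\begin{align*}
\comp^\W&:\hat\W^\B\to\W,\qquad w\mapsto\comp(w),\\
\comp^\M&:\hat\M^\B\to\M,\qquad v1_\B\mapsto\comp(v)\Phi1_\DR,
\end{align*}
which are denoted $\comp^{\W,(1)}_{(\mu,\Phi)}$ and $\comp^{\M,(10)}_{(\mu,\Phi)}$ in \cite{EF1}.

The next lemma is standard. It is the only place where \eqref{eq:hex} and the group-likeness of $\Phi$ are used.

\begin{lem}\label{lem:ass}
1) If $s$ is a central formal variable, then $\Phi(e_0-s,e_1)=\Phi$.

2) With $h:=e^{\mu e_1/2}$ and $\Psi:=\Phi(e_\infty,e_1)$, one has
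\begin{equation}\label{eq:conj}
hx_0h=\Psi e^{\mu(e_0+e_1)}\Psi^{-1}.
\end{equation}
\end{lem}

\begin{proof}
1) Group-likeness gives $\Phi(e_0-s,e_1)=\Phi\cdot\Phi(-s,0)$. Sending $t_{12}$ to $-s$ and the other generators to $0$ in \eqref{eq:pent} gives $\Phi(-s,0)=\Phi(-s,0)^2$, so $\Phi(-s,0)=1$.

2) For $(a,b,c)=(e_\infty,e_1,e_0)$ and $(e_0,e_1,e_\infty)$, the relations \eqref{eq:hex} give
\[
h\Phi e^{\mu e_0/2}=\Psi e^{-\mu e_\infty/2}\Phi(e_0,e_\infty),\qquad
e^{\mu e_0/2}\Phi^{-1}h=\Phi(e_0,e_\infty)^{-1}e^{-\mu e_\infty/2}\Psi^{-1}.
\]
Their product is \eqref{eq:conj}.
\end{proof}

\section{The pentagon and the de Rham harmonic coproduct}\label{s:pent}

Write $\Phi=1+\varphi_0e_0+\varphi_1e_1$ and set
\[
F:=1+\varphi_1e_1\in\W,
\]
so that $\Phi1_\DR=F1_\DR$. The aim of this section is to compute $\Delta(F)$. We define a representation of $\mathfrak t_4$ in \S\ref{ss:rep}, find $\Delta$ among its coefficients in \S\ref{ss:coef}, and evaluate the pentagon in \S\ref{ss:eval}. The resulting factor is identified with $B_\Phi$ in \S\ref{ss:gamma}.

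\subsection{A representation of $\mathfrak t_4$}\label{ss:rep}

Let $N$ be the $\kk$-module of triples $u=(p,q,r)$ of elements of $\M^{\otimes2}$. Define operators on $N$ by
\begin{align*}
t_{12}u&:=\bigl(f_0p,\ e_1p+e_0q,\ e_1p+e_0r\bigr),&
t_{23}u&:=\bigl(0,\ e_1(q-p),\ 0\bigr),\\
t_{13}u&:=\bigl(0,\ (f_0-e_0-e_1)q,\ 0\bigr),&
t_{34}u&:=\bigl(0,\ f_1(q-r),\ 0\bigr),\\
t_{24}u&:=\bigl(f_1(p-r),\ 0,\ e_1(r-p)\bigr),
\end{align*}
and define $t_{14}$ by requiring that the six operators have sum zero.

\begin{lem}\label{lem:rep}
These operators satisfy the relations of $\mathfrak t_4$.
\end{lem}

\begin{proof}
Put $t_{ijk}:=t_{ij}+t_{ik}+t_{jk}$. We must show that $t_{ijk}$ commutes with its three summands and that $[t_{ij},t_{kl}]=0$. If $t_{ijk}$ commutes with two of its summands, it commutes with the third. One has
\begin{align*}
t_{123}u&=(f_0p,\ f_0q,\ e_1p+e_0r),\\
t_{234}u&=(e_1+f_1)u-(m,m,m),\qquad m:=e_1p+f_1r.
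\end{align*}
The formulas now show that:
\begin{itemize}
\item $t_{123}\,t=t\,t_{123}=f_0t$ for $t=t_{13},t_{23}$;
\item $t_{234}\,t=t\,t_{234}=(e_1+f_1)t$ for $t=t_{23},t_{34}$;
\item $t_{12}t_{34}=t_{34}t_{12}=e_0t_{34}$ and $t_{13}t_{24}=t_{24}t_{13}=0$.
\end{itemize}
As the six operators have sum zero, one has for distinct $i,j,k,l$
\[
[t_{ij},t_{ijk}]+[t_{ij},t_{ijl}]+[t_{ij},t_{kl}]=0.
\]
For each pair $\{i,j\}\neq\{1,4\}$, two of these brackets are already known to vanish, so the third vanishes. In particular $[t_{23},t_{14}]=0$, and each of $t_{124}$, $t_{134}$ commutes with its two summands other than $t_{14}$, hence also with $t_{14}$.
\end{proof}

The operators raise degrees by one, so $(U\mathfrak t_4)^\wedge$ acts on $N$. We will use the vector and the linear map
\[
u_0:=(0,0,\one)\in N,\qquad \lambda:N\to\M^{\otimes2},\quad\lambda(p,q,r):=r-q.
\]

\subsection{Relationship between $N$ and $\Delta$}\label{ss:coef}

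Put $E_0:=t_{12}+t_{13}$ and $E_1:=t_{24}+t_{34}$, and let $N'\subset N$ be the set of triples of the form $(p,p,r)$.

\begin{lem}\label{lem:coef}
The operators $E_0,E_1$ preserve $N'$, and for $w\in\W$, $u\in N'$ one has
\[
\lambda\bigl(w(E_0,E_1)u\bigr)=\Delta(w)\lambda(u).
\]
\end{lem}

\begin{proof}
For $u=(p,p,r)$ and $\ell:=\lambda(u)$,
\[
E_0u=(f_0p,\ f_0p,\ e_1p+e_0r),\qquad -E_1u=(f_1\ell,\ f_1\ell,\ -e_1\ell).
\]
By induction on $n\geq1$, it follows that $-E_0^{n-1}E_1u=(p_n,p_n,r_n)$, where
\[
p_n=-(1\otimes y_n)\ell,\qquad r_n=\sum_{i=1}^n(y_i\otimes y_{n-i})\ell.
\]
Thus $r_n-p_n=\Delta(y_n)\ell$, which is the claim for $w=y_n$. The elements $w$ for which the claim holds for all $u\in N'$ form a closed subalgebra, which is therefore $\W$.
\end{proof}

\subsection{Computation of $\Delta(F)$}\label{ss:eval}

\begin{prop}\label{prop:harm}
One has $F(e_1,f_1)\,\Delta(F)=F\otimes F$ in $\W^{\otimes2}$.
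\end{prop}

\begin{proof}
We let both sides of \eqref{eq:pent} act on $u_0$, and apply $\lambda$.

\emph{The left-hand side.} The operators $t_{13}+t_{23}$ and $t_{34}$ kill $(0,\one,\one)$, and they act as $f_0$ and $f_1$ on the triples $(0,1_\DR\otimes m,0)$, $m\in\M$. Since $u_0=(0,\one,\one)-(0,\one,0)$, we obtain
\[
\lambda\bigl(\Phi(t_{13}+t_{23},t_{34})u_0\bigr)=(1\otimes\Phi)\one.
\]
On all of $N$, one has $\lambda\circ t_{12}=e_0\lambda$ and $\lambda\circ(t_{23}+t_{24})=e_1\lambda$. So the left-hand side yields $(\Phi\otimes\Phi)\one=(F\otimes F)\one$.

\emph{The right-hand side.} Both $t_{12}$ and $t_{23}$ kill $u_0$, so $\Phi(t_{12},t_{23})u_0=u_0$. As $E_0u_0=0$, the vector $u:=\Phi(E_0,E_1)u_0$ equals $F(E_0,E_1)u_0$. By Lemma \ref{lem:coef}, $u\in N'$ and $\lambda(u)=\Delta(F)\one$. Now $t_{23}u=0$ and $t_{34}u=(0,-f_1\lambda(u),0)$, while $t_{23}$ and $t_{34}$ act as $e_1$ and $f_1$ on the triples $(0,q,0)$. Hence
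\[
\Phi(t_{23},t_{34})u=u-\bigl(0,\ \varphi_1(e_1,f_1)f_1\lambda(u),\ 0\bigr),
\]
whose image under $\lambda$ is $F(e_1,f_1)\lambda(u)=F(e_1,f_1)\Delta(F)\one$.

The result follows, since $w\mapsto w\one$ is injective on $\W^{\otimes2}$.
\end{proof}

\subsection{The $\Gamma$-function}\label{ss:gamma}

\begin{lem}\label{lem:gamma}
One has $F(e_1,f_1)=B_\Phi$.
\end{lem}

\begin{proof}
Let $\alpha,\beta$ be commuting variables, and let $\chi_\alpha:\W\to\kk[[\alpha]]$ be the algebra morphism $y_n\mapsto(-\alpha)^n/n!$. Then $\chi_\alpha(e_1)=\alpha$, and $(\chi_\alpha\otimes\chi_\beta)\circ\Delta=\chi_{\alpha+\beta}$ by the binomial formula. With $\gamma(\alpha):=\chi_\alpha(F)\in1+\alpha\kk[[\alpha]]$, Proposition \ref{prop:harm} gives
\[
F(\alpha,\beta)=\frac{\gamma(\alpha)\gamma(\beta)}{\gamma(\alpha+\beta)}.
\]
Taking the coefficient of $\beta$, we find
\[
\sum_{n\geq1}(\Phi|e_0^{n-1}e_1)\alpha^{n-1}=\gamma'(0)-\gamma'(\alpha)/\gamma(\alpha).
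\]
Therefore $\gamma(\alpha)=e^{\gamma'(0)\alpha}\Gamma_\Phi(-\alpha)$, and the exponentials cancel in the ratio.
\end{proof}

We have shown that $g=F$ is a solution of
\begin{equation}\label{eq:tw}
B_\Phi\,\Delta(g)=g\otimes g.
\end{equation}

\section{Associators and the algebra coproducts}\label{s:alg}

We construct further solutions of \eqref{eq:tw} in \S\ref{ss:sym}, express the Betti generating series through them in \S\ref{ss:fact}, and prove the first theorem in \S\ref{ss:thmalg}.

\subsection{The symmetries $\iota$ and $\tau$ of $\Delta$}\label{ss:sym}

Let $K:=\kk((s))$ be the ring of Laurent series. Denote by $\V_K$, $\W_K$ the algebras of \S\ref{ss:dr} with ground ring $K$, and still by $\Delta$ the harmonic coproduct of $\W_K$. Then $\V[[s]]\subset\V_K=K\langle\langle e_0,e_1\rangle\rangle$. Define algebra morphisms $\iota:\V\to\V$ and $\tau:\V\to\V[[s]]$ by
\[
\iota(e_0)=e_\infty,\qquad \tau(e_0)=e_0-s,\qquad \iota(e_1)=\tau(e_1)=e_1.
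\]
They are homogeneous if $s$ is given degree $1$, and they send $\W$ to $\W$ and to $\W[[s]]$ respectively.

By the definition of $\Delta$, the series
\begin{equation}\label{eq:S}
S(t):=\sum_{n\geq0}t^ny_n=(1-te_0)^{-1}\bigl(1-t(e_0+e_1)\bigr)
\end{equation}
is group-like.

\begin{lem}\label{lem:sym}
On $\W$, one has $\Delta\circ\iota=(\iota\otimes\iota)\circ\Delta$ and $\Delta\circ\tau=(\tau\otimes\tau)\circ\Delta$, the same variable $s$ being used in both tensor factors.
\end{lem}

\begin{proof}
By \eqref{eq:S}, $\iota(S(t))=S(-t)^{-1}$ and $\tau(S(t))=S(t/(1+st))$. These series are group-like, so both identities hold on $S(t)$. Hence they hold on its coefficients $y_n$, which topologically generate $\W$.
\end{proof}

Set
\[
G:=h^{-1}\iota(F)\in\W.
\]

\begin{lem}\label{lem:sol}
The elements $\tau(F)S(1/s)$ and $\tau(G)$ of $\W_K$ are invertible solutions of \eqref{eq:tw}.
\end{lem}

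\begin{proof}
Their constant terms are $1$. Since $B_\Phi$ is a series in $e_1,f_1$, it is fixed by $\iota\otimes\iota$ and $\tau\otimes\tau$, and it commutes with $\Delta(h)=h\otimes h$. So \eqref{eq:tw} is preserved by $\iota$, by $\tau$, and by left multiplication by $h^{-1}$. It is also preserved by right multiplication by the group-like element $S(1/s)$. Finally, $F$ is a solution.
\end{proof}

\subsection{Factorization of the Betti generating series}\label{ss:fact}

\begin{lem}\label{lem:J}
There exists $J\in\V$ such that
\[
(x_0-1)F=Je_0\qquad\text{and}\qquad(x_0x_1-1)G=J(e_0+e_1).
\]
\end{lem}

\begin{proof}
One has $F\equiv\Phi$ modulo the left ideal $\V e_0$. Applying $\iota$ gives $G\equiv h^{-1}\Psi$ modulo $\V(e_0+e_1)$. By the definition of $x_0$ and by \eqref{eq:conj},
\[
(x_0-1)\Phi=\Phi(e^{\mu e_0}-1),\qquad
(x_0x_1-1)h^{-1}\Psi=h^{-1}\Psi(e^{\mu(e_0+e_1)}-1).
\]
It follows that $(x_0-1)F=Je_0$ and $(x_0x_1-1)G=J'(e_0+e_1)$ for some $J,J'\in\V$. As $F$, $G$ and $x_1$ lie in $1+\V e_1$, both left-hand sides are congruent to $x_0-1$ modulo $\V e_1$. So $(J-J')e_0\in\V e_1$, which forces $J=J'$.
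\end{proof}

Put $z:=e^{\mu s}$. Since $\mu\in\kk^\times$, the element $z-1$ is invertible in $K$.

\begin{prop}\label{prop:fact}
In $\W_K$, one has
\begin{equation}\label{eq:fact}
\sum_{n\geq0}(z-1)^{-n}\comp(Y_n^+)=\tau(F)\,S(1/s)\,\tau(G)^{-1}.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:ass}, 1), $\tau(x_0)=z^{-1}x_0$; also $\tau(x_1)=x_1$. Applying $\tau$ to Lemma \ref{lem:J} and multiplying by $z$, we get
\[
(x_0-z)\tau(F)=z\tau(J)(e_0-s),\qquad(x_0x_1-z)\tau(G)=z\tau(J)(e_0+e_1-s).
\]
By \eqref{eq:S}, $e_0+e_1-s=(e_0-s)S(1/s)$, whence
\[
(x_0x_1-z)\tau(G)=(x_0-z)\tau(F)S(1/s).
\]
The element $z-x_0$ of $\V_K$ has inverse $\sum_{n\geq1}(z-1)^{-n}(x_0-1)^{n-1}$. So the right-hand side of \eqref{eq:fact} equals
\[
(z-x_0)^{-1}(z-x_0x_1)=1+\sum_{n\geq1}(z-1)^{-n}(x_0-1)^{n-1}x_0(1-x_1),
\]
which is the left-hand side.
\end{proof}

\subsection{Compatibility with the algebra coproducts}\label{ss:thmalg}

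\begin{thm}[{\cite[Theorem 10.9]{EF1}}]\label{thm:alg}
For every associator $(\mu,\Phi)$ over $\kk$, one has a commutative square
\[
\xymatrix@C=6em{
\hat\W^\B\ar[r]^{\hat\Delta^{\W,\B}}\ar[d]_{\comp^\W}&(\hat\W^\B)^{\otimes2}\ar[d]^{(\comp^\W)^{\otimes2}}\\
\W\ar[r]_{\Ad(B_\Phi)\circ\Delta}&\W^{\otimes2}}
\]
\end{thm}

\begin{proof}
Put $D:=\Ad(B_\Phi)\circ\Delta$. Both composites are continuous algebra morphisms, so it suffices to compare them on the generators of Lemma \ref{lem:gen}. They agree on $X_1^{\pm1}$, because $\Delta(x_1)=x_1\otimes x_1$ commutes with $B_\Phi$.

If $g_1,g_2$ are invertible solutions of \eqref{eq:tw}, then
\[
D(g_1g_2^{-1})=\bigl(B_\Phi\Delta(g_1)\bigr)\bigl(B_\Phi\Delta(g_2)\bigr)^{-1}=g_1g_2^{-1}\otimes g_1g_2^{-1}.
\]
By Lemma \ref{lem:sol}, the series \eqref{eq:fact} is therefore group-like for $D$. This means that $\sum_{n\geq0}(z-1)^{-n}d_n=0$, where
\[
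d_n:=D\bigl(\comp(Y_n^+)\bigr)-\sum_{i+j=n}\comp(Y_i^+)\otimes\comp(Y_j^+)\in\W^{\otimes2}.
\]
As $d_n$ has no terms of degree $<n$, the coefficient of any monomial in this equality is a finite $\kk$-linear relation among the $(z-1)^{-n}$. These are linearly independent, since their leading terms are $\mu^{-n}s^{-n}$. So all $d_n$ vanish, and the composites agree on the $Y_n^+$.

This argument depends on $\mu$ only through its invertibility and \eqref{eq:conj}. Taking inverses shows that \eqref{eq:conj} remains true when $\mu$ is replaced by $-\mu$. This replacement leaves $D$ unchanged and inverts $x_0$ and $x_1$, so it turns $\comp(Y_n^+)$ into $\comp(Y_n^-)$. Hence the composites also agree on the $Y_n^-$.
\end{proof}

\begin{rem}\label{rem:exist}
The statement presupposes that \eqref{eq:betti} defines a morphism of filtered algebras. The computation of $D$ on the images of the generators does not use this fact, and proves it again. Indeed, $\comp$ is the Magnus embedding $X_i\mapsto1+e_i$ (see \cite[Ch.~II, \S5]{Bbk}) followed by a filtered automorphism of $\V$. It thus identifies $\W^\B$ and $(\W^\B)^{\otimes2}$ with filtered subalgebras of $\W$ and $\W^{\otimes2}$, and the restriction of $D$ is the required morphism.
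\end{rem}

\section{Associators and the module coproducts}\label{s:mod}

It remains to combine Theorem \ref{thm:alg} with the relation \eqref{eq:tw} for $F$.

\begin{thm}[{\cite[Theorem 11.13]{EF1}}]\label{thm:mod}
For every associator $(\mu,\Phi)$ over $\kk$, one has a commutative square
\[
\xymatrix@C=6em{
\hat\M^\B\ar[r]^{\hat\Delta^{\M,\B}}\ar[d]_{\comp^\M}&(\hat\M^\B)^{\otimes2}\ar[d]^{(\comp^\M)^{\otimes2}}\\
\M\ar[r]_{B_\Phi\cdot\Delta^\M(-)}&\M^{\otimes2}}
\]
\end{thm}

\begin{proof}
The elements $w1_\B$, $w\in\W^\B$, are dense in $\hat\M^\B$, and $\comp^\M(w1_\B)=\comp(w)F1_\DR$. By Theorem \ref{thm:alg} and \eqref{eq:tw},
\begin{align*}
B_\Phi\,\Delta^\M\bigl(\comp^\M(w1_\B)\bigr)
&=B_\Phi\Delta(\comp(w))B_\Phi^{-1}\cdot B_\Phi\Delta(F)\one\\
&=\comp^{\otimes2}\bigl(\Delta^{\W,\B}(w)\bigr)\cdot(F\otimes F)\one\\
&=(\comp^\M)^{\otimes2}\bigl(\Delta^{\M,\B}(w1_\B)\bigr).\qedhere
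\end{align*}
\end{proof}

\end{document}
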